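# Production amplitudes beyond the elastic region: the two-channel Omnès problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Omnès representation of production amplitudes is analysed for two coupled channels with arbitrary phase shifts and inelasticity. If the transition amplitude keeps its sign and the total phase tends to $2\pi$, the Omnès matrix is shown to exist, to be unique and to have no complex zeros. The phase condition alone, on which current analyses rely, is shown to be insufficient. A complete algebraic parametrization and an exact error formula are derived.

## 1 Introduction

Direct CP violation in the decay of a heavy meson becomes visible when a weak phase meets a strong one. In multi-body decays the strong phases are supplied by the light resonances. A weak phase extracted from a Dalitz plot is therefore only as reliable as the description of the final-state interaction.

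For a pion pair in the elastic region such a description is available. As reviewed by Hanhart [1], Watson's theorem [2] leads to

$$
F(s)=R(s)\,\Omega[\delta](s),\qquad
\Omega[\delta](s)=\exp\left\{\frac{s}{\pi}\int\frac{ds'}{s'}\,\frac{\delta(s')}{s'-s}\right\}. \tag{1}
$$

The Omnès function $\Omega[\delta]$ is universal. The factor $R$ depends on the reaction and is found to be linear in the cases examined in Ref. [1]. That work names two ways into the inelastic region. One is an algebraic formalism that assumes a short-ranged coupling between the channels [3,4]. The other is the numerical solution of the coupled-channel Omnès equation [5–7]. Dispersive methods have since become a working tool for CP asymmetries [8–10].

The second route has a gap. The $\pi\pi$–$K\bar K$ Omnès matrix is taken to exist, to be unique and to fall as $1/s$ when the phase shifts add up to $2\pi$ at infinity. This rule goes back to Ref. [6] and is still in use [11]. It rests on the determinant, which fixes only the *sum* of the powers with which the two fundamental solutions fall, as is spelled out in Ref. [8]. To our knowledge the individual powers have not been determined. Likewise, the zeros of the scalar form factors have been discussed on the basis of assumptions, models and numerical solutions [12,13].

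Here we settle these questions for two channels.

1. If the transition amplitude changes sign at most $z$ times, the two powers differ by at most $z+1$. This bound is optimal. For the standard $\pi\pi$–$K\bar K$ input it proves existence and uniqueness of the Omnès matrix. With one sign change the matrix can fail to exist.
2. For such input, production amplitudes that vanish at infinity have no complex zeros.
3. The scattering matrices with non-vanishing transition amplitude are parametrized one-to-one and in closed form, together with their Omnès matrices. No short-range assumption is needed. This gives an exact expression for $R$, and an optimal bound on how far the ratio of two amplitudes can depart from linearity.
4. The Omnès matrix obeys a minimum principle, and the error of an approximate solution can be bounded without knowing the exact one.

Section 2 derives the first three results. Section 3 treats the function $R$, the control of errors and the case of more channels.

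## 2 Theoretical tools

Consider two channels with thresholds $0<s_1<s_2$. The phase-space factors $\sigma_j(s)$ are continuous, zero for $s\le s_j$ and positive above. Their form is otherwise arbitrary, so they may include barrier factors. We write $\Sigma=\mathrm{diag}(\sigma_1,\sigma_2)$ and, as usual, impose two-channel unitarity at all energies.

By an *amplitude* we mean a pair $F=(F_1,F_2)^T$ that is analytic off the cut $[s_1,\infty)$, continuous up to it, polynomially bounded and real for $s<s_1$. On the upper rim it obeys $\mathrm{Im}\,F=T^*\Sigma F$, or equivalently

$$
F=G\,F^*,\qquad G=1+2i\,T\Sigma . \tag{2}
$$

The star denotes complex conjugation without transposition. Weak phases enter through complex linear combinations of such amplitudes.

The matrix $T$ is symmetric, and unitarity reads $GG^*=1$. We set $G=1$ below $s_1$. We assume that $G$ is Hölder continuous on the real axis and tends to $1$ at infinity. Hölder continuity is always meant to include infinity, in the variable $1/s$.

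Write $\det G=e^{2i\phi}$, with $\phi$ continuous, $\phi(s_1)=0$ and $\phi(\infty)=N\pi$. Comparing the entries of $G^*=G^{-1}$ gives

$$
G=e^{i\phi}\begin{pmatrix}\zeta&2i\sigma_2g\\ 2i\sigma_1g&\zeta^*\end{pmatrix},
\qquad T_{12}=g\,e^{i\phi},\qquad |\zeta|^2+4\sigma_1\sigma_2g^2=1, \tag{3}
$$

with $g$ real. In terms of phase shifts and inelasticity, $\phi=\delta_1+\delta_2$ and $\zeta=\eta\,e^{i(\delta_1-\delta_2)}$. Below $s_2$ one has $\eta=1$ and $\delta_2=0$.

We assume that $g$ does not vanish identically above $s_2$. We say that $g$ has *at most $z$ sign changes* if $qg\ge0$ on the cut for some real polynomial $q\neq0$ of degree at most $z$. The standard $\pi\pi$–$K\bar K$ input is $T_{12}=|g|e^{i\phi}$ with a continuous phase that is guided to $2\pi$ [7,8]. It has $z=0$ and $N=2$.

We use two classical facts [14].

(i) Let $\chi$ be Hölder continuous, zero at threshold, and equal to $n\pi$ at infinity. Then $\Omega[\chi]$ has no zeros, its boundary values are Hölder continuous, and $s^n\Omega[\chi]$ has a non-zero limit. Conversely, a function with these properties that is real below threshold and equals $1$ at $s=0$ is the Omnès function of its phase. We abbreviate $D=\Omega[\phi]$.

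(ii) There are integers $\kappa_1\ge\kappa_2$ with $\kappa_1+\kappa_2=N$, the partial indices, and a matrix $X(s)$ analytic off the cut with the following properties. Its boundary values are Hölder continuous and obey $X(s+i0)=G\,X(s-i0)$. Its determinant vanishes nowhere, the cut included. The matrix $X\,\mathrm{diag}(s^{\kappa_1},s^{\kappa_2})$ is Hölder continuous at infinity and has an invertible limit there.

Every polynomially bounded solution of the jump condition is thus $X$ times a pair of polynomials. It is $O(s^{-k})$ exactly when the $j$-th polynomial has degree at most $\kappa_j-k$. Since $GG^*=1$, the map $F(s)\to F(s^*)^*$ takes solutions to solutions. The amplitudes that are $O(s^{-k})$ therefore form a real vector space of dimension

$$
\max(\kappa_1-k+1,0)+\max(\kappa_2-k+1,0). \tag{4}
$$

The classical theory does not say what $\kappa_1$ and $\kappa_2$ are.

**Counting the solutions.** The missing information comes from a two-channel counterpart of Watson's theorem. Put $f=e^{-i\phi/2}F$. The rows of Eq. (2) read

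$$
f_1=\zeta f_1^*+2i\sigma_2g f_2^*,\qquad f_2=2i\sigma_1g f_1^*+\zeta^*f_2^* .
$$

Multiply the first by $f_2$, multiply the conjugate of the second by $f_1^*$, and subtract. The term $\zeta f_1^*f_2$ cancels, and we are left with

$$
\mathrm{Im}\,\frac{F_1F_2}{D}=\nu\,\rho,\qquad
\nu=\frac{g}{|D|},\qquad \rho=\sigma_1|F_1|^2+\sigma_2|F_2|^2 . \tag{5}
$$

The individual phase shifts have dropped out, and the sign of the right-hand side is that of $g$.

**Result 1.** *Let $g$ have at most $z$ sign changes. Let $F\ne0$ be an amplitude with $F=O(s^{-k})$, and let $n_0$ be the number of zeros of $F_1F_2$ off the cut, counted with multiplicity. Then*

$$
n_0+2k\le N+z+1 . \tag{6}
$$

*In particular, $\kappa_1-\kappa_2\le z+1$.*

Suppose that Eq. (6) fails. Then there is a real monic polynomial $p$, of degree at least $N+z+2-2k$, whose roots are zeros of $F_1F_2$ off the cut. Its roots are real and below $s_1$, or come in conjugate pairs, so $p>0$ on the cut.

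The function $qF_1F_2/(pD)$ is analytic in the upper half-plane and is $O(s^{-2})$. Its integral along the real axis therefore vanishes. By Eq. (5), the imaginary part of this integral is

$$
\int_{s_1}^\infty ds\,\frac{q\,\nu\,\rho}{p}=0 .
$$

The integrand is continuous and non-negative. Hence $\rho=0$ on an interval above $s_2$ on which $qg\neq0$. Both $F_1$ and $F_2$ vanish there, and by the reflection principle they vanish identically. This contradiction proves Eq. (6). By Eq. (4) there is a non-zero amplitude with $k=\kappa_1$. Thus $2\kappa_1\le N+z+1$, which is the last claim.

The contour argument is of the kind known as a vanishing lemma [15]. Its ancestor is the theorem that a jump matrix with definite real part has vanishing indices [16]. The point here is that two-channel unitarity itself supplies the required sign.

For $z=0$ the indices differ by at most one, so they are fixed by $N$. Amplitudes that vanish at infinity then depend on exactly $\max(N,0)$ real parameters, as in the elastic case. For $z=0$ and $N=2$ we have $\kappa_1=\kappa_2=1$. Then

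$$
\Omega(s)=X(s)X(0)^{-1}
$$

is the only solution that vanishes at infinity and obeys $\Omega(0)=1$. By uniqueness it is real below threshold. The product $s\,\Omega$ tends to an invertible matrix $C$. The ratio $\det\Omega/D$ is entire and bounded, so $\det\Omega=D$. This establishes the Omnès matrix for the standard input, whatever $\delta_1$, $\delta_2$ and $\eta$ may be.

The bound $z+1$ cannot be lowered. Take the usual two-body phase spaces, a real vector $u$ with $u_1u_2\neq0$, and a smooth phase $\alpha$ that rises strictly from $0$ to $N\pi$, with $N\geq1$. Put

$$
T=\frac{u\,u^T}{u^T\Sigma u}\;e^{i\alpha}\sin\alpha . \tag{7}
$$

Then $G=1+(e^{2i\alpha}-1)\Pi$, where $\Pi$ is a real projector onto $u$. Unitarity holds, $\phi=\alpha$, and $g\propto\sin\alpha$ has $z=N-1$ sign changes. The amplitude $u\,\Omega[\alpha]$ falls as $s^{-N}$, so $(\kappa_1,\kappa_2)=(N,0)$ and the bound is attained.

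For $N=2$ this is a counterexample to the rule of Ref. [6]. The phases add up to $2\pi$, but every amplitude that vanishes at infinity has the form $(a_0+a_1s)\,u\,\Omega[\alpha]$. Its value at $s=0$ is parallel to $u$, so no normalized Omnès matrix vanishing at infinity exists.

**Zeros.** From now on $N=2$ and $g\ge0$. The overall sign of $g$ is a convention. The amplitudes that vanish at infinity are $F=\Omega c$, with $c$ a real constant vector.

**Result 2.** *For $c\ne0$, neither component of $F=\Omega c$ has a non-real zero. The two together have at most one zero below $s_1$. The ratios*

$$
m_1=\frac{\Omega_{12}}{\Omega_{11}},\qquad m_2=\frac{\Omega_{21}}{\Omega_{22}}
$$

*have positive imaginary part in the upper half-plane. If $g>0$ for all $s>s_1$, then $F_2$ has no zeros above $s_1$ and $F_1$ has none above $s_2$.*

Equation (6) with $k=1$ gives $n_0\le1$. Non-real zeros come in pairs, so there are none.

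Next, $h=F_1F_2/D$ is bounded, and Eq. (5) gives

$$
h(s)=c_1c_2+\frac{s}{\pi}\int_{s_1}^\infty\frac{ds'}{s'}\,\frac{\nu\rho}{s'-s}. \tag{8}
$$

Thus $h$ increases strictly on $(-\infty,s_1]$ and $h'(0)>0$. For the two columns of $\Omega$ we have $h(0)=0$, and $h'(0)$ equals $m_2'(0)$ and $m_1'(0)$, respectively. Both slopes are therefore positive. Moreover, these two functions $h$ vanish nowhere else on $(-\infty,s_1]$ and have non-zero limits at $-\infty$. It follows that

$$
\Omega_{jj}(s)>0\quad\text{for } s\le s_1,\qquad C_{jj}\ne0 . \tag{9}
$$

If $m_1$ took a real value $x$ at a non-real point, then $\Omega_{12}-x\,\Omega_{11}$ would have a non-real zero, which has been excluded. So $\mathrm{Im}\,m_1$ has a fixed sign in the upper half-plane. The sign is positive because $m_1'(0)>0$. The same argument applies to $m_2$.

Finally, let $g>0$. By Eq. (5), a zero of $F_1F_2$ above $s_1$ requires $\rho=0$. The components cannot vanish together, since $\det\Omega\neq0$. The only possibility is $F_1=0$ at a point $s\le s_2$. This proves Result 2.

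A real zero of the pion form factor below the $K\bar K$ threshold, as discussed in Refs. [12,13], is thus the only kind that can occur on the cut when $g>0$. If $c$ is replaced by polynomials of degree $n$, Eq. (6) allows at most $n$ pairs of complex zeros in the two channels together.

**A complete algebraic form.** We now construct all solutions with $g>0$. The free ingredients are:

- an integer $n_b\ge0$, distinct points $b_1,\dots,b_{n_b}$ in $(s_1,s_2)$, and weights $r_l>0$;
- Hölder continuous phases $\chi_j$ on $[s_j,\infty]$, with $\chi_j(s_j)=0$, $\chi_1(\infty)=\pi$ and $\chi_2(\infty)=(1-n_b)\pi$;
- a function $\nu>0$ on $(s_1,\infty)$, such that $\nu\sigma_j/s^2$ is Hölder continuous and vanishes at $s_j$ and at infinity.

From these we form

$$
\omega_1=\Omega[\chi_1],\qquad \omega_2=\frac{\Omega[\chi_2]}{\prod_l(1-s/b_l)}, \tag{10}
$$

$$
m_1=\sum_l\frac{r_l\,s}{b_l-s}+\frac{s}{\pi}\int_{s_2}^\infty\frac{ds'}{s'}\frac{\nu\sigma_2|\omega_2|^2}{s'-s},
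\qquad
m_2=\frac{s}{\pi}\int_{s_1}^\infty\frac{ds'}{s'}\frac{\nu\sigma_1|\omega_1|^2}{s'-s}, \tag{11}
$$

and $J=1-m_1m_2$. We call the ingredients *admissible* if

$$
J(s_1)>0\qquad\text{and}\qquad J(-\infty)>0 . \tag{12}
$$

**Result 3.** *For admissible ingredients, and with $\tau_j=e^{i\chi_j}\sin\chi_j/\sigma_j$, the matrix*

$$
T=\begin{pmatrix}\tau_1&0\\0&\tau_2\end{pmatrix}
+\frac{\nu}{J}\begin{pmatrix}\omega_1^2\,m_1&\omega_1\omega_2\\ \omega_1\omega_2&\omega_2^2\,m_2\end{pmatrix} \tag{13}
$$

*is unitary, with $N=2$ and $g>0$. Its Omnès matrix is*

$$
\Omega=\frac1J\begin{pmatrix}\omega_1&\omega_1m_1\\ \omega_2m_2&\omega_2\end{pmatrix}. \tag{14}
$$

*Conversely, every input with $N=2$, $g>0$ and $\Omega_{11}(s_2)\ne0$ arises in this way from exactly one admissible set.*

The entry $T_{22}$ is needed only above $s_2$. The condition $\Omega_{11}(s_2)\neq0$ costs no generality. If it fails, we normalize at another point $s_0<s_1$ and measure $s$ from there. This replaces $\Omega_{11}$ by a multiple of $\Omega_{11}-m_2(s_0)\,\Omega_{12}$, which does not vanish at $s_2$.

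For the first part we show that $J$ has no zeros.

- In the upper half-plane, and on the cut above $s_2$, the arguments of $m_1$ and $m_2$ both lie in $(0,\pi)$. Their product cannot equal $1$.
- For $s_1<s\le s_2$, $m_1$ is real and $m_2$ is not. Again the product cannot equal $1$.
- For $s\le s_1$, both functions increase and vanish at $s=0$. Their product grows as $s$ moves away from zero in either direction. It stays below $1$ by Eq. (12).

At $s=b_l$ the functions $\omega_2$, $m_1$ and $J$ all have simple poles, because $m_2(b_l)\ne0$. These poles cancel in Eq. (14). In the variable $1/s$, the integrals in Eq. (11) are Cauchy integrals of Hölder continuous densities that vanish at the end points. Their boundary values are therefore Hölder continuous [14].

Hence Eq. (14) is analytic off the cut, equals $1$ at $s=0$, and has Hölder continuous boundary values. Its determinant $\omega_1\omega_2/J$ never vanishes, and $s\,\Omega$ has an invertible limit. Its jump matrix is

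$$
\Omega\,(\Omega^*)^{-1}=\frac1J
\begin{pmatrix}\omega_1&0\\0&\omega_2\end{pmatrix}
\begin{pmatrix}1-m_1m_2^*&2i\,\mathrm{Im}\,m_1\\ 2i\,\mathrm{Im}\,m_2&1-m_1^*m_2\end{pmatrix}
\begin{pmatrix}1/\omega_1^*&0\\0&1/\omega_2^*\end{pmatrix}. \tag{15}
$$

Now insert $\mathrm{Im}\,m_1=\nu\sigma_2|\omega_2|^2$ and $\mathrm{Im}\,m_2=\nu\sigma_1|\omega_1|^2$. The result is $1+2iT\Sigma$ with the symmetric $T$ of Eq. (13). The relation $GG^*=1$ holds for any matrix of the form $\Omega(\Omega^*)^{-1}$. The determinant of $\Omega$ falls as $s^{-2}$ and has no zeros, so it equals $D$ and $N=2$. Finally $T_{12}=\nu D$, so $g=\nu|D|>0$.

For the converse, start from the Omnès matrix of the given input. Take $m_1,m_2$ from Result 2 and $\nu$ from Eq. (5), and define

$$
\omega_1=D/\Omega_{22},\qquad \omega_2=D/\Omega_{11}.
$$

Since $D=\Omega_{11}\Omega_{22}J$, Eq. (14) holds identically. Equation (12) follows from Eq. (9).

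By Result 2 and Eq. (9), $\omega_1$ has neither zeros nor poles and falls as $1/s$. By fact (i) it is an Omnès function with $\chi_1(\infty)=\pi$.

The first row of Eq. (2) shows that $\Omega_{11}/D$ and $\Omega_{12}/D$ are real below $s_2$, and hence analytic there. Because $\Omega_{11}(s_2)\ne0$, the function $\Omega_{11}$ has only finitely many zeros $b_l$, all in $(s_1,s_2)$. At these points $\Omega_{12}\ne0$, so they are poles of $m_1$. Since $\mathrm{Im}\,m_1>0$ in the upper half-plane, the poles are simple and have $r_l>0$. The function $\omega_2\prod_l(1-s/b_l)$ then has neither zeros nor poles and behaves as $s^{n_b-1}$. This gives Eq. (10).

The off-diagonal entries of $G=\Omega(\Omega^*)^{-1}$ read

$$
\mathrm{Im}(\Omega_{12}\Omega_{11}^*)=\sigma_2\,g\,|D|,\qquad
\mathrm{Im}(\Omega_{21}\Omega_{22}^*)=\sigma_1\,g\,|D| . \tag{16}
$$

These are the combinations that govern the isoscalar charm CP asymmetries in Refs. [8,9], where their connection with $|\det\Omega|$ was exploited. Dividing by $|\Omega_{11}|^2$ and $|\Omega_{22}|^2$ gives the densities in Eq. (11). The $m_j$ are bounded at infinity, so Cauchy's formula yields Eq. (11) itself. Equation (15) then yields Eq. (13). All ingredients have been read off from $G$ and its unique Omnès matrix, so they are unique. This proves Result 3.

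For constant $\nu$ and $n_b=0$, Eq. (14) has the structure of the two-potential formula of Ref. [3] with a contact coupling between the channels. Here each channel has its own background $\omega_j$, the second channel may have bound states $b_l$, and the coupling stands under the dispersion integral. With these changes the formula is complete, and the two numbers in Eq. (12) decide whether it has spurious poles. The 11 entry of Eq. (15) has the form of the reflection coefficient of one-dimensional scattering, written in terms of Weyl functions [17].

Result 3 does not express $\Omega$ through given phase shifts. It allows scattering and production data to be fitted together by quadratures alone, without loss of generality.

## 3 Further studies

**The function $R$.** Below $s_2$ the phase of $D$ is the elastic phase shift, so $D$ can serve as the Omnès function in Eq. (1). Equation (14) then gives

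$$
R(s)=\frac{F_1(s)}{D(s)}=\frac{c_1+c_2\,m_1(s)}{\omega_2(s)} . \tag{17}
$$

The reaction enters through two constants, and the rest is universal. Suppose the second channel is dominated by one bound state, so that $\chi_2$ and the integral in $m_1$ can be neglected. Then $R=c_1+(c_2r_1-c_1)\,s/b_1$. This is the linear form with a reaction-dependent slope used in Ref. [1], and Eq. (17) gives all corrections to it.

When two reactions are compared, the departure from linearity can be bounded without approximation. Let $F=\Omega c$ and $\tilde F=\Omega\tilde c$, with $c$ and $\tilde c$ linearly independent, and consider

$$
P=\frac{\tilde F_1}{F_1}=\frac{\tilde c_1+\tilde c_2\,m_1}{c_1+c_2\,m_1}.
$$

This is a real Möbius transform of $m_1$, so $\mathrm{Im}\,P$ has a fixed sign in the upper half-plane. Suppose $F_1$ has no zero below some $s_*$ with $0<s_*\le s_2$. Then $P$ is real and analytic for $s<s_*$. The Nevanlinna representation of such a function [18] is

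$$
P(s)=P(0)+P'(0)\,s\int_0^{1/s_*}\frac{d\mu(x)}{1-xs},
$$

with $P'(0)\neq0$ and $\mu$ a probability measure. Therefore

$$
1\le\frac{P(s)-P(0)}{s\,P'(0)}\le\frac{1}{1-s/s_*}\qquad(0<s<s_*) . \tag{18}
$$

In particular, the curvature of $P$ is never opposite in sign to its slope.

Both bounds are optimal. In Result 3 take $n_b=0$, $P=m_1$ and $s_*=s_2$. A sufficiently small $\nu$ is admissible, and it can concentrate $\mu$ at either end of its range. Equation (18) assumes that there are no left-hand cuts, so it does not apply directly to $\eta\to\pi\pi\gamma$.

**Control of errors.** Now let the phase shifts be given, with $N=2$ and $g\ge0$. Put $\gamma=2g/(1+\eta)$ and $x_j=e^{-i\delta_j}F_j$. The rows of Eq. (2) become $x_1=\eta x_1^*+2i\sigma_2g\,x_2^*$ and the same with $1\leftrightarrow2$. Taking imaginary parts and writing $y_j=\mathrm{Re}\,x_j$, we find

$$
e^{-i\delta_1}F_1=y_1+i\gamma\sigma_2\,y_2,\qquad
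e^{-i\delta_2}F_2=y_2+i\gamma\sigma_1\,y_1 . \tag{19}
$$

For real pairs $y=(y_1,y_2)$ define

$$
\langle y,y'\rangle=\frac1\pi\int_{s_1}^\infty\frac{ds}{s^2}\,\frac{\gamma}{|D|}\,
\big(\sigma_1y_1y_1'+\sigma_2y_2y_2'\big).
$$

A *trial function* $A$ for channel 1 is analytic off the cut, continuous up to it, real below threshold and $O(1/s)$. It must obey the first of Eqs. (19) with some pair $y^A$ of finite norm. Apart from the finite norm, this only demands that $e^{-i\delta_1}A$ be real wherever $\gamma\sigma_2=0$. A trial function $B$ for channel 2 is defined in the same way by the second equation. The components of an exact solution are trial functions that share one pair $y^F$.

Multiplying the two expressions gives

$$
\mathrm{Im}\,\frac{AB}{D}=\frac{\gamma}{|D|}\big(\sigma_1y_1^Ay_1^B+\sigma_2y_2^Ay_2^B\big).
$$

The function $AB/D$ is bounded, so its dispersion relation reads

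$$
\frac{A(t)B(t)}{D(t)}-A(0)B(0)=t\,\Big\langle y^A,\frac{s}{s-t}\,y^B\Big\rangle . \tag{20}
$$

In particular, $\langle y^A,y^B\rangle=(AB/D)'(0)$. This vanishes whenever $A(0)=B(0)=0$.

**Result 4.** *Let $F=\Omega c$. Let $A,B$ be trial functions with $A(0)=c_1$ and $B(0)=c_2$, and put $\Delta=\|y^A-y^B\|$. Then*

$$
\|y^A-y^F\|^2+\|y^B-y^F\|^2=\Delta^2 . \tag{21}
$$

*For $t$ off the cut, and any channel-2 trial function $\tilde B$ with $\tilde B(t)\neq0$,*

$$
|A(t)-F_1(t)|\le\Delta\,\frac{|t\,D(t)|}{|\tilde B(t)|}\,\Big\|\frac{s}{|s-t|}\,y^{\tilde B}\Big\| . \tag{22}
$$

*Among all channel-1 trial functions with $A(0)=1$, the function $\Omega_{11}$ is the unique minimizer of $\|y^A\|^2$. The minimum equals $\Omega_{21}'(0)$.*

The differences $A-F_1$ and $B-F_2$ are trial functions that vanish at $s=0$. Their pairs are therefore orthogonal, which is Eq. (21). Applying Eq. (20) to $A-F_1$ and $\tilde B$, and using the Cauchy–Schwarz inequality, gives Eq. (22).

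For $c=(1,0)^T$, both $A-\Omega_{11}$ and $\Omega_{21}$ vanish at $s=0$. Hence

$$
\|y^A\|^2=\|y^F\|^2+\|y^A-y^F\|^2,\qquad \|y^F\|^2=\Omega_{21}'(0).
$$

The last term of the first equation vanishes only if $A=\Omega_{11}$ on an interval above $s_2$, and thus everywhere. This proves Result 4. The same statements hold with the channels interchanged.

Equation (22) extends to the elastic region $s_1<t<s_2$ if $\tilde B$ is real near $t$, because the integrand then vanishes around $s=t$. Equation (21) is an instance of the hypercircle method of Prager and Synge [19]. The exact solution appears on neither right-hand side, so these are computable error bounds.

Trial functions are easy to construct. For Hölder continuous phase shifts with $\delta_1\to2\pi$ and $\delta_2\to0$ one may take

$$
A=\Omega[\delta_1]\left\{a_0+a_1s+\frac1\pi\int\frac{ds'\;\gamma\sigma_2\,y_2^A}{|\Omega[\delta_1]|\,(s'-s)}\right\},\qquad
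B=\frac{\Omega[\delta_2]}{\pi}\int\frac{ds'\;\gamma\sigma_1\,y_1^B}{|\Omega[\delta_2]|\,(s'-s)},
$$

with any smooth, compactly supported $y_2^A$ and $y_1^B$. Minimizing $\Delta$ over a finite basis, at fixed $A(0)$ and $B(0)$, is a linear least-squares problem.

**More channels.** Since $\sigma_2$ is arbitrary, several inelastic channels that couple in fixed proportions $u_n$ count as a single one, with $\sigma_2=\sum_n u_n^2\sigma_n$. They are covered by our results. In addition, indices that differ by at most one are stable under small changes of $G$ [16]. Existence and uniqueness therefore survive a sufficiently small violation of the sign condition.

For three independent channels, however, non-vanishing transition amplitudes do not suffice. Take equal phase spaces $\sigma$ and real orthonormal vectors $u,v,w$ without vanishing components. Let $\beta$ rise smoothly and strictly from $0$ to $\pi$, and put

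$$
\sigma T=e^{2i\beta}\sin2\beta\;uu^T+e^{i\beta}\sin\beta\;vv^T .
$$

The eigenphases add up to $3\pi$ at infinity, as Ref. [6] requires. The entries are

$$
\sigma T_{ij}=e^{i\beta}\sin\beta\,\big(2e^{i\beta}\cos\beta\;u_iu_j+v_iv_j\big).
$$

For $0<\beta<\pi$ the bracket is real only at $\beta=\pi/2$, where it equals $v_iv_j\neq0$. So no entry vanishes above threshold. Yet $w^TF$ has no cut, and it is therefore zero for every amplitude that vanishes at infinity. No normalized Omnès matrix vanishing at infinity exists.

## 4 Outlook

For two channels whose transition amplitude keeps its sign, the main features of the elastic representation (1) carry over. The number of reaction-dependent constants is fixed by the total phase, the zeros are under control, and there is a complete closed form. The assumption behind existing $\pi\pi$–$K\bar K$ analyses is thereby proved for their standard input. When $g$ changes sign, or when three channels are coupled, the sum rule for the phases is not enough and the indices have to be checked separately.

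We have not carried out a fit or any numerical evaluation. A natural next step is a joint fit of Eqs. (13) and (14) to scattering and decay data.

Rescattering with a third particle has not been treated either. The Omnès matrix studied here is the homogeneous solution on which the coupled-channel Khuri–Treiman equations [20] are built. Extending the error bounds of Result 4 to those equations would give Dalitz-plot analyses of CP violation the same control over inelastic final states.
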